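\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}_{\partial\Omega}}
\newcommand{\Ks}{\mathcal{K}^*_{\partial\Omega}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Spectral structure of the Neumann--Poincar\'e operator on touching bodies in three and higher dimensions and plasmon resonance}
\author{Claude}
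\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Neumann--Poincar\'e operator on a bounded open set in $\RR^d$, $d\ge3$, whose boundary is smooth except at finitely many points where two smooth sheets touch nondegenerately. A pair of touching balls is the basic example. A M\"obius transformation opens each contact into an infinite layer, and the Fourier transform along the layer yields a commutator of definite sign. We prove that there is no singular continuous spectrum, that the absolutely continuous spectrum is $[-1/2,1/2]$ with infinite multiplicity, and that eigenvalues can accumulate only at $0$ and $\pm1/2$. No symmetry is assumed. We deduce the order of plasmon resonance. Finally, we show that two touching balls of equal radius, unlike touching disks, have infinitely many embedded eigenvalues. These are positive and obey the Weyl law of a single ball.
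\end{abstract}

\tableofcontents

\section{Introduction}

The plasmon resonances of a small particle are governed by the spectrum of the Neumann--Poincar\'e (NP) operator of its surface \cite{AK,MFZ}. For a bounded open set $\Om\subset\RR^d$ with outward normal $\nu$, this is the operator
\begin{equation}\label{NP}
\Ks[\varphi](x)=p.v.\,\frac1{\omega_d}\int_{\p\Om}\frac{\la x-y,\nu_x\ra}{|x-y|^d}\,\varphi(y)\,d\sigma(y),\quad x\in\p\Om,
\end{equation}
where $\omega_d$ is the area of the unit sphere. Particles that touch concentrate the field at the point of contact, and they have been proposed as broadband light collectors \cite{FMP}. In this paper we determine the spectral type of $\Ks$ for touching particles of general shape in dimension $d\ge3$. To our knowledge this was open even for two balls in $\RR^3$.

We first recall what is known; see \cite{AKMP} for a survey. The NP operator is self-adjoint in the energy inner product \cite{KPS}. On a smooth boundary it is compact, and in $\RR^3$ its eigenvalues satisfy a Weyl law \cite{Mi}. A planar corner produces an interval of essential spectrum \cite{BZ,PP}. The spectral resolution for intersecting disks was found in \cite{KLY}, and Perfekt \cite{Pe} proved a limiting absorption principle and the absence of singular continuous spectrum for curvilinear polygons. In three dimensions the essential spectrum has been studied for conical points and for polyhedra \cite{HP,LP}. Embedded eigenvalues were constructed in \cite{LS}, and infinitely many of them in \cite{LPS} on a sphere with a small conical perturbation. Other non-Lipschitz geometries that have been treated include planar bowties \cite{BDTZ} and self-similar chains \cite{Ru}.

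The closest earlier work is that of Jung and Lim \cite{JL} on two touching circles in the plane. They send the point of contact to infinity by a M\"obius transformation. The circles become parallel lines at some distance $q$, and the Fourier transform turns the NP operator into multiplication by $\pm\frac12e^{-q|k|}$. Hence the spectrum is purely absolutely continuous and equals $[-1/2,1/2]$. For touching spheres, inversion and tangent-sphere coordinates have been used in the physics literature to reduce the field problem to ordinary differential equations \cite{FMP,PRS}. Numerical and formal asymptotic studies of nearly touching spheres found a family of ``anomalous'' even modes with nontrivial limits as the gap closes \cite{PFLZ,Sch}. These works do not determine the spectral type of the operator at contact.

We follow the idea of \cite{JL}, but in our setting it no longer diagonalizes the operator. The Dirichlet integral over a subdomain is not M\"obius invariant when $d\ge3$. Moreover, for general bodies the thickness of the layer obtained by inversion has different limits in different directions. We therefore use the inversion and the Fourier transform to compute a commutator. We construct a self-adjoint operator $A$ from a flow that preserves $\Om$, and show that $[\Ks,iA]$ acts asymptotically as the scalar
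\begin{equation}\label{gamma}
\gamma(\lambda)=\lambda\log\frac1{2|\lambda|}
\end{equation}
on singular sequences at $\lambda$. This scalar does not depend on the thickness of the layer, and that is why the shape of the bodies does not matter. Mourre's method \cite{Mo,ABG} then applies. Dilations were used in a similar way by Herbst \cite{He} for potentials that depend only on direction, and Mourre's method was applied to operators of order zero in \cite{CS}. Our main result, Theorem \ref{thm:main}, is that
\[
\sigma_{sc}(\Ks)=\emptyset,\qquad \sigma_{ac}(\Ks)=[-1/2,1/2]\ \text{ with infinite multiplicity},
\]
and that the eigenvalues are discrete away from $0$ and $\pm1/2$. Thus the continuous part of the NP operator is the same, up to unitary equivalence, for all the configurations considered here.

Eigenvalues do occur. For two touching balls of equal radius in $\RR^3$ we prove that the eigenvalues in $(-1/2,1/2)$ form an infinite sequence in $(0,1/6]$, and that the number of them above $\lambda$ is asymptotic to $1/(16\lambda^2)$ as $\lambda\to0^+$ (Theorem \ref{thm:balls}). So the pure absolute continuity found in \cite{JL} fails in space. As an application of the main result, we show that the power dissipated in touching particles has a finite limit as the loss tends to zero, at every negative permittivity other than $-1$ that does not correspond to an eigenvalue. We do not treat degenerate contacts, and we do not decide whether balls of unequal radii have embedded eigenvalues.

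Section 2 fixes the setting and recalls Mourre's theorem. In Section 3 we analyze a contact by the M\"obius and Fourier transforms. The main theorem is proved in Section 4 and applied to plasmon resonance in Section 5. Section 6 treats two equal balls.

\section{Preliminary: layer potential operators and commutators}

\subsection{Domains with contacts and the energy space}

Throughout, $d\ge3$ and $x=(x',x_d)$.

\begin{definition}\label{def:contact}
A bounded open set $\Om\subset\RR^d$, not necessarily connected, is a \emph{domain with contacts} if there is a finite nonempty set $\Pc\subset\p\Om$ with the following properties.
\begin{enumerate}
\item[(a)] Near each point of $\p\Om\setminus\Pc$, the boundary is a $C^\infty$ hypersurface with $\Om$ on one side.
\item[(b)] For each $p\in\Pc$ there are Cartesian coordinates centered at $p$ and $C^\infty$ functions $f_1,f_2$ with $f_j(0)=0$, $\nabla f_j(0)=0$, such that $h=f_1-f_2$ has positive definite Hessian at $0$. Near $p$, the set $\Om$ coincides either with the gap $\{f_2(x')<x_d<f_1(x')\}$ or with the interior of its complement.
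\end{enumerate}
\end{definition}

This includes finite clusters of smooth, positively curved convex bodies with disjoint interiors and at least one contact. It also includes the region between two internally tangent spheres.

Let $\Dc$ be the completion of $C_c^\infty(\RR^d)$ for the inner product $\la u,v\ra=\int\nabla u\cdot\overline{\nabla v}$, with norm $\|\cdot\|$. The Sobolev and H\"older inequalities give
\begin{equation}\label{Sob}
\|bu\|_{L^2}\le C\|b\|_{L^d}\|u\|.
\end{equation}
For a bounded scalar or matrix function $M$, define $T_M$ on $\Dc$ by
\[
\la T_Mu,v\ra=\int_{\RR^d}M\nabla u\cdot\overline{\nabla v}\,dx.
\]
We put
\[
s=\tfrac12-\chi_\Om,\qquad K=T_s .
\]
Then $K$ is self-adjoint and $\|K\|\le1/2$. This is Poincar\'e's variational form of the NP operator \cite{KPS}, as we now check.

Let $\Sc$ be the single-layer potential, normalized by $\Delta\Sc[\varphi]=\varphi\,d\sigma$. Then
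\begin{equation}\label{single}
\la\Sc[\varphi],v\ra=-\int_{\p\Om}\varphi\,\bar v\,d\sigma,\qquad\varphi\in L^2(\p\Om),\ v\in\Dc .
\end{equation}
The energy space $\Hc^*$ is the completion of $L^2(\p\Om)$ in the norm $\|\Sc[\varphi]\|$. Thus $\Sc$ maps $\Hc^*$ unitarily onto a closed subspace $\Hc\subset\Dc$. By \eqref{single}, $\Hc^\perp$ consists of the functions with zero trace on $\p\Om$.

\begin{lemma}\label{lem:ident}
The operator \eqref{NP} extends from $C_c^\infty(\p\Om\setminus\Pc)$ to a bounded self-adjoint operator on $\Hc^*$, and $\Sc\Ks=K\Sc$. The spectrum of $K$ on $\Hc^\perp$ is contained in $\{\pm1/2\}$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\p\Om\setminus\Pc)$; such densities are dense in $\Hc^*$. The potential $\Sc[\varphi]$ is smooth up to the boundary from either side, and $\Ks[\varphi]$ is bounded. The jump relation and Green's formula give
\[
\int_\Om\nabla\Sc[\varphi]\cdot\overline{\nabla v}=\int_{\p\Om}\big(-\tfrac12I+\Ks\big)[\varphi]\,\bar v\,d\sigma .
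\]
Together with \eqref{single}, this is $K\Sc[\varphi]=\Sc\Ks[\varphi]$. So $\Hc$ reduces $K$, and the first assertion follows. If $v\in\Hc^\perp$, then $\nabla(\chi_\Om v)=\chi_\Om\nabla v$. Hence $v$ is the sum of $\chi_\Om v$ and $(1-\chi_\Om)v$, on which $K$ acts as $-1/2$ and $1/2$.
\end{proof}

We may therefore work with $K$. We write $\EE$ for its spectral measure, $\sigma_{pp}$ for its set of eigenvalues, and
\[
\Lambda=(-1/2,0)\cup(0,1/2).
\]

\subsection{Mourre's theorem}

Let $A$ be self-adjoint. A bounded operator $X$ is of class $C^1(A)$ if the form $\la XiAu,v\ra+\la Xu,iAv\ra$ on $D(A)$ is given by a bounded operator, denoted by $[X,iA]$. These operators form an algebra, on which the commutator is a derivation. We say $X\in C^2(A)$ if also $[X,iA]\in C^1(A)$.

\begin{theorem}[{\cite{Mo}, \cite[Sections 7.2--7.4]{ABG}}]\label{thm:Mourre}
Let $K\in C^2(A)$ be bounded and self-adjoint. Suppose that each point of an open set $\Lambda$ lies in an open interval $I$ on which, for one choice of sign,
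\begin{equation}\label{Mourre}
\pm\EE(I)[K,iA]\EE(I)\ge c\,\EE(I)+R
\end{equation}
with $c>0$ and $R$ compact. Then the following hold.
\begin{enumerate}
\item[(a)] There is no singular continuous spectrum in $\Lambda$. Each compact subset of $\Lambda$ contains finitely many eigenvalues, counted with multiplicity.
\item[(b)] For $u\in D(A)$, the measure $\la\EE(\cdot)u,u\ra$ has a continuous density $\varrho_u$ on $\Lambda\setminus\sigma_{pp}$. On each compact subset of $\Lambda\setminus\sigma_{pp}$,
\begin{equation}\label{LAP}
\varrho_u\le C\|u\|\big(\|u\|+\|Au\|\big),
\end{equation}
with $C$ independent of $u$.
\end{enumerate}
\end{theorem}

Part (b) is the limiting absorption principle in the real interpolation space of index $(1/2,1)$ between $D(A)$ and the underlying Hilbert space. The squared norm of that space is bounded by the right-hand side of \eqref{LAP}.

\section{Layer potential operators near a contact}

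In this section $\lambda\in\Lambda$ is fixed, and constants may depend on $\lambda$ and $\Om$. For a bounded real function $a$ we set
\[
J_a(u)=2\int_{\RR^d}(a-\lambda)\,|\p_du|^2\,dx .
\]

\subsection{M\"obius transformation}

Let $y=x/|x|^2$. The Kelvin transform $u\mapsto w$ is defined by $u(x)=|y|^{d-2}w(y)$. We have $dx=|y|^{-2d}dy$ and
\begin{equation}\label{Kelvin}
\nabla u(x)=|y|^dR_y(\nabla w+bw),\qquad R_y=I-\frac{2yy^T}{|y|^2},\qquad b=(d-2)\frac y{|y|^2}.
\end{equation}
The matrix $R_y$ is orthogonal. Since $\dv b=|b|^2$,
\begin{equation}\label{Kelvin2}
|\nabla w+bw|^2=|\nabla w|^2+\dv(b|w|^2).
\end{equation}
As $C_c^\infty(\RR^d\setminus\{0\})$ is dense in $\Dc$, the Kelvin transform is unitary on $\Dc$.

Take the coordinates of Definition \ref{def:contact}(b) at a contact. Let $G$ be the part of the gap in a small ball $\{|x|<r_0\}$, and let $G^*$ be its image under the inversion.

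\begin{lemma}\label{lem:layer}
The set $G^*$ lies in a layer $\{|y_d|\le C\}$. For large $|y'|$ it is given by $g_2(y')<y_d<g_1(y')$, where
\[
|\nabla g_j(y')|\le C/|y'|,\qquad g_1-g_2\ge c>0 .
\]
\end{lemma}

\begin{proof}
For $|y|>1/r_0$, the set $G^*$ is defined by $\Theta_2<y_d<\Theta_1$, where $\Theta_j(y)=|y|^2f_j(y'/|y|^2)$. Since $f_j=O(|x'|^2)$ and $\nabla f_j=O(|x'|)$, we have $\Theta_j=O(1)$ and $\nabla\Theta_j=O(1/|y|)$. The implicit function theorem gives $g_j$ and the bound on $\nabla g_j$. The lower bound follows from $\Theta_1-\Theta_2\ge c|y'|^2/|y|^2$.
\end{proof}

\subsection{A flat layer in terms of the Fourier transform}\label{sub:flat}

Let $s_0=1/2$ on the layer $\{|y_d|<q/2\}$ and $s_0=-1/2$ outside it. We apply the unitary Fourier transform in $y'$, with dual variable $\xi$, and write
\[
k=|\xi|,\qquad t=e^{-qk}.
\]
Then $\Dc$ becomes the direct integral of the spaces $H^1(\RR)$ with norms $\|\phi\|_k^2=\int(|\phi'|^2+k^2|\phi|^2)$, and $T_{s_0}$ acts fiber by fiber. On functions vanishing at $\pm q/2$ it has only the eigenvalues $\pm1/2$. Their orthogonal complement is spanned by
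\[
\phi_\pm(y_d)=e^{-k|y_d-q/2|}\pm e^{-k|y_d+q/2|}.
\]
We have $\phi_\pm(q/2)=1\pm t$ and $\|\phi_\pm\|_k^2=4k(1\pm t)$. The part of $\|\phi_\pm\|_k^2$ coming from outside the layer is $2k(1\pm t)^2$. By parity, $\phi_\pm$ are eigenvectors, and their eigenvalues are
\begin{equation}\label{flateig}
\lambda_\pm(k)=\tfrac12-\tfrac12(1\pm t)=\mp\tfrac12e^{-qk}.
\end{equation}
This is the computation of \cite{JL} in $d$ dimensions. For a single flat interface, the same argument leaves only the function $e^{-k|y_d|}$, and shows that the spectrum is $\{0,\pm1/2\}$.

\begin{lemma}\label{lem:flat}
There is a constant $C$, independent of the thickness and position of the layer, such that
\[
\big|J_{s_0}(w)-\gamma(\lambda)\|w\|^2\big|\le C\,\|T_{s_0-\lambda}w\|\,\|w\|,\qquad w\in\Dc .
\]
\end{lemma}

\begin{proof}
By translation invariance we may use the layer above. The function $(\phi_\pm')^2-k^2\phi_\pm^2$ equals $\mp4k^2t$ in the layer and $0$ outside. Since $\int(s_0-\lambda_\pm)((\phi_\pm')^2+k^2\phi_\pm^2)=0$, we get
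\begin{equation}\label{virial}
2\int(s_0-\lambda_\pm)(\phi_\pm')^2=\mp4qk^2t\,(\tfrac12-\lambda_\pm)=qk\lambda_\pm\|\phi_\pm\|_k^2=\gamma(\lambda_\pm)\|\phi_\pm\|_k^2 .
\end{equation}
Fix a compact interval $I\subset\Lambda$ with $\lambda$ in its interior, and let $w_1$ be the spectral projection of $w$ onto $I$ for $T_{s_0}$. Then $\|w-w_1\|\le C\|T_{s_0-\lambda}w\|$, so it suffices to treat $w_1$. In each fiber, $w_1$ is a multiple of just one of $\phi_\pm$, with eigenvalue $\mu(\xi)\in I$. As $\gamma$ is Lipschitz on $I$, \eqref{virial} gives
\[
\big|J_{s_0}(w_1)-\gamma(\lambda)\|w_1\|^2\big|\le C\int|\mu(\xi)-\lambda|\,\|\widehat w_1(\xi,\cdot)\|_k^2\,d\xi\le C\|T_{s_0-\lambda}w_1\|\,\|w_1\| .\qedhere
\]
\end{proof}

The next lemma allows us to flatten a nearly flat boundary.

\begin{lemma}\label{lem:change}
Let $\Phi$ be a bi-Lipschitz map of $\RR^d$ onto itself with $\|D\Phi-I\|_{L^\infty}\le\ve\le1/2$. Suppose that $|a|,|a_0|\le1$ and $a\circ\Phi=a_0$ a.e.\ on $\Phi^{-1}(\supp u)$. Then $w=u\circ\Phi$ satisfies
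\begin{gather*}
\big|\|w\|^2-\|u\|^2\big|+\big|J_{a_0}(w)-J_a(u)\big|\le C\ve\|u\|^2,\\
\|T_{a_0-\lambda}w\|\le C\|T_{a-\lambda}u\|+C\ve\|u\|.
\end{gather*}
\end{lemma}

\begin{proof}
Change variables in the integrals. For the second estimate, test with $v\circ\Phi$, $v\in\Dc$; every element of $\Dc$ has this form.
\end{proof}

\subsection{Singular sequences}

A \emph{singular sequence} at $\lambda$ is a sequence in $\Dc$ with $\|u_n\|=1$, $u_n\rightharpoonup0$ and $(K-\lambda)u_n\to0$. We first show that such a sequence concentrates at the contacts.

\begin{lemma}\label{lem:conc}
Let $(u_n)$ be a singular sequence at $\lambda$. There are $r_n\to0$ and bounded sequences $(u_{n,p})$, $p\in\Pc$, such that
\[
\supp u_{n,p}\subset\{|x-p|\le r_n\},\qquad (K-\lambda)u_{n,p}\to0,\qquad u_n-\sum_{p\in\Pc}u_{n,p}\to0 .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and real, with compactly supported gradient. For $v\in\Dc$,
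\begin{equation}\label{Leibniz}
\la T_{s-\lambda}(\eta u),v\ra=\la T_{s-\lambda}u,\eta v\ra+\int(s-\lambda)\big(u\nabla\eta\cdot\overline{\nabla v}-\bar v\,\nabla\eta\cdot\nabla u\big).
\end{equation}
The map $v\mapsto v\nabla\eta$ is compact from $\Dc$ to $L^2$. Hence $(K-\lambda)(\eta u_n)\to0$.

Every point outside $\Pc$, including $\infty$, has a neighborhood such that $\|u\|\le C\|(K-\lambda)u\|$ for $u$ supported there. Off $\p\Om$ this holds because $Ku=\pm u/2$. At a smooth boundary point it follows from Lemma \ref{lem:change}, since $\lambda$ is not in the spectrum for a single flat interface. By a partition of unity, $\eta u_n\to0$ whenever $\eta$ vanishes near $\Pc$.

Now let $\eta_{p,r}$ be a cutoff supported in $\{|x-p|\le r\}$ and equal to $1$ near $p$. For each fixed small $r$, the functions $\eta_{p,r}u_n$ satisfy the two limit relations of the lemma. These relations persist when $r=r_n$ tends to zero slowly enough. The pieces have disjoint supports, so they are bounded.
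\end{proof}

The following proposition is the central step of the paper.

\begin{prop}\label{prop:contact}
In the coordinates of Definition \ref{def:contact}(b), let $(u_n)$ be a bounded sequence with $\supp u_n\subset\{|x|\le r_n\}$, $r_n\to0$, and $(K-\lambda)u_n\to0$. Then
\[
J_s(u_n)-\gamma(\lambda)\|u_n\|^2\to0 .
\]
\end{prop}

\begin{proof}
The assertion is unchanged when $(s,\lambda)$ is replaced by $(-s,-\lambda)$, since $\gamma$ is odd. So we may assume that $s=\chi_G-1/2$ for $|x|<r_0$. Put $s^*=\chi_{G^*}-1/2$ and
\[
\ell=r_n^{-1/4},\qquad N=r_n^{-1/2},\qquad G_n^*=G^*\cap\{|y|\ge1/r_n\}.
\]

\emph{Step 1: inversion.} Let $w_n$ be the Kelvin transform of $u_n$. Let $v\in\Dc$ have Kelvin transform $z$. By \eqref{Kelvin} and unitarity,
\[
\la(K-\lambda)u_n,v\ra-\la T_{s^*-\lambda}w_n,z\ra=\int_{G_n^*}\Big((\nabla w_n+bw_n)\cdot\overline{(\nabla z+bz)}-\nabla w_n\cdot\overline{\nabla z}\Big).
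\]
Since $G^*$ lies in a layer, $\|b\|_{L^d(G_n^*)}\le Cr_n^{1/d}$. By \eqref{Sob}, $T_{s^*-\lambda}w_n\to0$.

\emph{Step 2: removal of low frequencies.} Set
\[
F_n=(\tfrac12+\lambda)^{-1}\chi_{G^*}\nabla w_n,\qquad z_n=(\tfrac12+\lambda)^{-1}T_{\chi_{G^*}}w_n .
\]
Then $z_n-w_n\to0$ by Step 1. Also $\Delta z_n=\dv F_n$, so the full Fourier transforms satisfy $|\widehat{\nabla z_n}|\le|\widehat F_n|$. As $F_n$ is supported in $\{|y_d|\le C\}$, the Cauchy--Schwarz inequality gives
\[
\int\sup_{\xi_d}|\widehat F_n(\xi',\xi_d)|^2\,d\xi'\le C\|F_n\|_{L^2}^2\le C .
\]
Let $\rho\ge0$ be a radial mollifier supported in the unit ball, and let $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$. Then
\[
\|\rho_\ell*z_n\|^2\le C\int\frac{d\xi_d}{1+\ell^2\xi_d^2}\le\frac C\ell .
\]
Therefore $\widetilde w=\widetilde w_n:=z_n-\rho_\ell*z_n$ satisfies
\begin{equation}\label{wtilde}
\widetilde w-w_n\to0,\qquad T_{s^*-\lambda}\widetilde w\to0,\qquad\|\widetilde w\|_{L^2}\le\ell\|z_n\|\le C\ell .
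\end{equation}
The function $z_n$ is harmonic off the closure of $G_n^*$. By the mean value property, $\widetilde w$ is supported within distance $\ell$ of that set. So for large $n$,
\begin{equation}\label{support}
|y_d|\le C\ell\quad\text{and}\quad|y'|\ge1/(2r_n)\qquad\text{on }\supp\widetilde w .
\end{equation}
It follows that $\|b\widetilde w\|_{L^2}\le C\ell r_n\to0$, and that $R_ye_d=e_d+O(\ell r_n)$ on $\supp\widetilde w$. We apply \eqref{Kelvin} to the inverse Kelvin transform of $\widetilde w$, which differs from $u_n$ by $o(1)$ in $\Dc$. This gives
\begin{equation}\label{transfer}
J_s(u_n)=J_{s^*}(\widetilde w)+o(1),\qquad\|u_n\|^2=\|\widetilde w\|^2+o(1).
\end{equation}

\emph{Step 3: localization.} Choose a real $\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}\eta(\cdot-j)^2=1$. Put $\eta_j(y)=\eta(y/N-j)$ and $w^j=\eta_j\widetilde w$. By \eqref{wtilde}, $\sum_j\|\widetilde w\nabla\eta_j\|_{L^2}^2\le C(\ell/N)^2\to0$. Hence
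\begin{equation}\label{IMS}
J_{s^*}(\widetilde w)=\sum_jJ_{s^*}(w^j)+o(1),\qquad\|\widetilde w\|^2=\sum_j\|w^j\|^2+o(1).
\end{equation}
We claim that
\begin{equation}\label{residual}
\sum_j\|T_{s^*-\lambda}w^j\|^2\to0 .
\end{equation}
Take finitely many $v_j\in\Dc$ with $\sum\|v_j\|^2\le1$. Write \eqref{Leibniz} for $s^*,\eta_j,\widetilde w,v_j$ and sum over $j$. Three terms result.

The first is $\la T_{s^*-\lambda}\widetilde w,\sum\eta_jv_j\ra$. The supports of the $\eta_j$ have bounded overlap and $\|\nabla\eta_j\|_{L^d}\le C$, so $\|\sum\eta_jv_j\|\le C$ by \eqref{Sob}. This term therefore tends to zero. The second term is $O(\ell/N)$. The third is $O((\ell/N)^{1/d})$ by \eqref{Sob}, because the $L^d$ norm of $\nabla\eta_j$ on $\{|y_d|\le C\ell\}$ is $O((\ell/N)^{1/d})$. All bounds are uniform in $(v_j)$, which proves \eqref{residual}.

\emph{Step 4: flattening.} Fix $j=(j',j_d)$ with $w^j\ne0$. By \eqref{support}, $|y'|\ge1/(3r_n)$ on the cube $Nj'+[-N,N]^{d-1}$ for large $n$. Put $c_i=g_i(Nj')$ and $\delta_i=g_i-c_i$ on this cube. Extend $\delta_i$ to $\RR^{d-1}$ by composing with the nearest-point projection onto the cube. Lemma \ref{lem:layer} gives $|\nabla\delta_i|\le Cr_n$ and $|\delta_i|\le CNr_n$.

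Let $\vartheta(y_d)$ equal $0$ below $c_2$, equal $1$ above $c_1$, and be affine in between. The map
\[
\Phi(y)=\big(y',\ y_d+\delta_2(y')+(\delta_1(y')-\delta_2(y'))\vartheta(y_d)\big)
\]
satisfies $|D\Phi-I|\le Cr_n^{1/2}$, since $c_1-c_2\ge c$. Over the cube, it carries the flat layer $\{c_2<y_d<c_1\}$ onto $G^*$. Lemmas \ref{lem:flat} and \ref{lem:change} now give, uniformly in $j$,
\[
\big|J_{s^*}(w^j)-\gamma(\lambda)\|w^j\|^2\big|\le C\|T_{s^*-\lambda}w^j\|\,\|w^j\|+Cr_n^{1/2}\|w^j\|^2 .
\]
Summing over $j$ and using \eqref{transfer}--\eqref{residual} finishes the proof.
\end{proof}

\section{Spectral structure of the NP operator on a domain with contacts}

\subsection{The conjugate operator}

At a contact, the Morse lemma provides a local diffeomorphism $z'=z'(x')$ fixing $0$ such that $h=|z'|^2$. Set $z_d=x_d-f_2(x')$. The two sheets become $z_d=0$ and $z_d=|z'|^2$, and both are tangent to the vector field
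\[
z'\cdot\nabla_{z'}+2z_d\,\p_{z_d}.
\]
We multiply this field by a cutoff equal to $1$ near the contact and sum over the contacts. The result is a real field $V\in C_c^\infty(\RR^d;\RR^d)$ whose flow $\Phi_\theta$ preserves $\Om$. The matrix $Dz(0)$ is block diagonal. So in the original coordinates at each contact,
\begin{equation}\label{V}
DV(0)=I+e_de_d^T,\qquad V\cdot\nabla\tau=0\ \text{ near $0$, for $x'\ne0$},\qquad\tau:=\frac{x_d-f_2(x')}{h(x')}.
\end{equation}
Near $0$ the first $d-1$ components of $V$ form a smooth field $W(x')=x'+O(|x'|^2)$.

The operators $U_\theta u=u\circ\Phi_\theta$ form a strongly continuous group on $\Dc$. Let $L$ be its generator. If $u$ and $V\cdot\nabla u$ belong to $\Dc$, then $U_\theta u-u=\int_0^\theta U_{\theta'}(V\cdot\nabla u)\,d\theta'$. Hence $u\in D(L)$ and $Lu=V\cdot\nabla u$. Put
\[
Q=DV+DV^T-(\dv V)I,\qquad A=-i\big(L-\tfrac12T_Q\big),\qquad D(A)=D(L).
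\]

\begin{lemma}\label{lem:A}
The operator $A$ is self-adjoint, $K\in C^2(A)$, and
\begin{equation}\label{comm}
[K,iA]=T_{sQ}-\tfrac12(KT_Q+T_QK).
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be a smooth matrix function that is constant outside a compact set, and let $a$ be either $1$ or $s$. Since $a\circ\Phi_\theta=a$, a change of variables gives
\[
\la T_{aM}U_\theta u,U_\theta v\ra=\la T_{aM_\theta}u,v\ra,\qquad M_\theta=\frac{D\Phi_\theta\,M\,D\Phi_\theta^T}{\det D\Phi_\theta}\circ\Phi_{-\theta}.
\]
Differentiating at $\theta=0$, we obtain for $u,v\in D(L)$
\begin{equation}\label{Lie}
\la T_{aM}Lu,v\ra+\la T_{aM}u,Lv\ra=\la T_{a\dot M}u,v\ra,
\end{equation}
where $\dot M=DV\,M+M\,DV^T-(\dv V)M-(V\cdot\nabla)M$.

For $a=1$ and $M=I$ we have $\dot M=Q$, so \eqref{Lie} says that $iA$ is skew-symmetric. It is also a bounded perturbation of $L$, so it generates a strongly continuous group. That group is isometric, hence unitary, and $A$ is self-adjoint. For general $a$ and $M$, \eqref{Lie} gives
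\[
[T_{aM},iA]=T_{a\dot M}-\tfrac12(T_{aM}T_Q+T_QT_{aM}).
\]
Thus the algebra generated by the operators $T_{aM}$ lies in $C^1(A)$ and is stable under commutation with $iA$. It contains $K$.
\end{proof}

\begin{lemma}\label{lem:Mourre}
The estimate \eqref{Mourre} holds near every $\lambda\in\Lambda$, with the sign of $\lambda$.
\end{lemma}

\begin{proof}
Let $(u_n)$ be a singular sequence at $\lambda$. By \eqref{comm} and Lemma \ref{lem:conc},
\[
\la[K,iA]u_n,u_n\ra=\sum_{p\in\Pc}\int(s-\lambda)\,Q(p)\nabla u_{n,p}\cdot\overline{\nabla u_{n,p}}+o(1).
\]
In the coordinates at $p$, \eqref{V} gives $Q(p)=2e_de_d^T-(d-1)I$. So the term indexed by $p$ equals
\[
J_s(u_{n,p})-(d-1)\la(K-\lambda)u_{n,p},u_{n,p}\ra.
\]
Since $\sum_p\|u_{n,p}\|^2\to1$, Proposition \ref{prop:contact} yields
\begin{equation}\label{limit}
\la[K,iA]u_n,u_n\ra\to\gamma(\lambda).
\end{equation}

Let $I_n=(\lambda-1/n,\lambda+1/n)$. Let $X_n$ be the compression of $(\operatorname{sgn}\lambda)[K,iA]-|\gamma(\lambda)|/2$ to the range of $\EE(I_n)$. Suppose every $X_n$ had an infinite-dimensional negative spectral subspace. Then we could choose an orthonormal sequence with $u_n$ in the $n$-th of these subspaces. It would be a singular sequence violating \eqref{limit}. Hence the negative part of some $X_n$ has finite rank, which is \eqref{Mourre} with $c=|\gamma(\lambda)|/2>0$.
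\end{proof}

\subsection{Wave packets at a contact}

To determine the multiplicity we need many approximate eigenfunctions, with control of $A$. We let them oscillate in a direction that is tangent to the bodies and perpendicular to the direction of the contact. Such a direction exists because $d\ge3$.

\begin{lemma}\label{lem:packets}
For $\lambda\in\Lambda$ there is a constant $C_0$ with the following property. For every small $\ve>0$ there is a subspace $Z_\ve\subset D(A)$, of finite dimension at least $1/(2\ve)$, on which
\begin{equation}\label{packets}
\|(K-\lambda)u\|\le C_0\ve\|u\|,\qquad\|Au\|\le C_0\ve^{-1}\|u\| .
\end{equation}
\end{lemma}

\begin{proof}
Near a contact, $s$ is a function of the variable $\tau$ in \eqref{V}. It takes one of the values $\pm1/2$ on $0<\tau<1$ and the opposite value elsewhere. Put $\kappa=\log(1/(2|\lambda|))$. By \eqref{flateig} with $q=1$ and $k=\kappa$, there is a nonzero Lipschitz function $\phi(\tau)$ with
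\[
\big((s-\lambda)\phi'\big)'=\kappa^2(s-\lambda)\phi,\qquad|\phi|+|\phi'|\le Ce^{-\kappa|\tau|}.
\]
The function $\widetilde\phi=(s-\lambda)\phi'/(i\kappa)$ is Lipschitz, and $\widetilde\phi'=-i\kappa(s-\lambda)\phi$.

Fix $a\in C_c^\infty((-1,1)^d)$ equal to $1$ on $[-1/2,1/2]^d$. For $r\in[\ve^2,2\ve^2]$ let $h_0=h(re_1)$, which is comparable to $\ve^4$. Define
\[
\alpha=a\big(\ve^{-3}(x'-re_1),\,\ve\tau\big),\qquad u=\alpha\,e^{i\kappa x_2/h_0}\phi(\tau),\qquad\psi=\alpha\,e^{i\kappa x_2/h_0}\widetilde\phi(\tau).
\]
On $\supp\alpha$ we have $h=h_0(1+O(\ve))$, $|\tau|\le1/\ve$, and $\nabla f_2,\nabla h=O(\ve^2)$. Hence $h_0\nabla\tau=e_d+O(\ve)$ and $h_0\nabla\alpha=O(\ve)$. It follows that
\[
h_0\nabla u=\alpha\,e^{i\kappa x_2/h_0}\big(i\kappa\phi\,e_2+\phi'e_d\big)+O(\ve e^{-\kappa|\tau|}).
\]
In particular, $\|u\|^2$ is comparable to $h_0^{-2}\int_{\supp\alpha}e^{-2\kappa|\tau|}\,dx$.

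The field $X=(\p_2\psi)e_d-(\p_d\psi)e_2$ is divergence free and compactly supported. The same computation for $\psi$ gives
\[
h_0\,|(s-\lambda)\nabla u-X|\le C\ve e^{-\kappa|\tau|}.
\]
Since $X$ is orthogonal to all gradients,
\[
\|(K-\lambda)u\|\le\|(s-\lambda)\nabla u-X\|_{L^2}\le C\ve\|u\|.
\]

Next, $V\cdot\nabla\tau=0$ implies that $V\cdot\nabla u=\beta e^{i\kappa x_2/h_0}\phi(\tau)$, where
\[
\beta=\ve^{-3}\,W\cdot(\nabla'a)\big(\ve^{-3}(x'-re_1),\ve\tau\big)+i\kappa h_0^{-1}\alpha W_2 .
\]
On $\supp\alpha$ we have $W=O(\ve^2)$ and $W_2=x_2+O(\ve^4)=O(\ve^3)$. So $\beta=O(1/\ve)$ and $h_0\nabla\beta=O(1)$. Thus $V\cdot\nabla u\in\Dc$ and $\|Lu\|\le C\ve^{-1}\|u\|$. The same bound holds for $Au$, because $T_Q$ is bounded.

Finally, take $r=\ve^2+2j\ve^3$ with integers $0\le j\le1/(2\ve)$. The corresponding functions $\alpha$ have disjoint supports, which contain the supports of $u$, $X$ and $Lu$. Hence the estimates hold with the same constants on the span $Z_\ve$ of these functions $u$.
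\end{proof}

\subsection{Spectral type of $\Ks$ on $\Hc^*$}

We now prove the main result. The last step compares a trace with the spectral multiplicity, in the spirit of Kato \cite{Ka}.

\begin{theorem}\label{thm:main}
Let $\Om\subset\RR^d$, $d\ge3$, be a domain with contacts. The NP operator $\Ks$ on $\Hc^*$ has the following properties.
\begin{enumerate}
\item[(a)] It has no singular continuous spectrum.
\item[(b)] Its eigenvalues in $\Lambda$ have finite multiplicity and can accumulate only at $0$ and $\pm1/2$.
\item[(c)] Its absolutely continuous part is unitarily equivalent to multiplication by the variable on $L^2([-1/2,1/2];\ell^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ident} it suffices to consider $K$. Lemmas \ref{lem:A} and \ref{lem:Mourre} show that Theorem \ref{thm:Mourre} applies. This gives (b). It also gives (a), since $[-1/2,1/2]\setminus\Lambda$ is finite.

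Represent the absolutely continuous part of $K$ as multiplication by $\mu$ on a direct integral over $[-1/2,1/2]$, with Lebesgue measure and fibers of dimension $m(\mu)\in\{0,1,\dots,\infty\}$. We must show that $m=\infty$ almost everywhere. Suppose instead that $S=\{m\le m_0\}$ has positive measure for some finite $m_0$. Choose a density point $\lambda$ of $S$ in $\Lambda\setminus\sigma_{pp}$. For small $\ve$, the interval
\[
I_\ve=[\lambda-2C_0\ve,\lambda+2C_0\ve]
\]
lies in a fixed compact subset of $\Lambda\setminus\sigma_{pp}$. The spectrum there is purely absolutely continuous.

Let $u_1,\dots,u_n$ be an orthonormal basis of $Z_\ve$. Let $\mathbb G(\mu)$ be the Gram matrix of their values in the fiber over $\mu$. Its rank is at most $\min(m(\mu),n)$. We apply \eqref{LAP} and the second bound in \eqref{packets} to a countable dense subset of $Z_\ve$. This gives $\|\mathbb G(\mu)\|\le C/\ve$ for almost every $\mu\in I_\ve$. The first bound in \eqref{packets} gives $\|\EE(I_\ve)u_j\|^2\ge3/4$. Therefore
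\[
\frac34\,n\le\int_{I_\ve}\operatorname{tr}\mathbb G(\mu)\,d\mu\le\frac C\ve\big(m_0|I_\ve|+n\,|I_\ve\setminus S|\big)\le C'm_0+o(1)\,n
\]
as $\ve\to0$. This is impossible, since $n\ge1/(2\ve)$.
\end{proof}

\section{Plasmon resonance on a domain with contacts}

Let $\Om$ have permittivity $\epsilon_\delta=\epsilon_c+i\delta$, where $\delta>0$, $\epsilon_c<0$ and $\epsilon_c\ne-1$. Let the background have permittivity $1$, and denote the resulting coefficient by $\epsilon$. Given $f\in C_c^\infty(\RR^d\setminus\overline\Om)$, we seek $u_\delta\in\Dc$ with $\nabla\cdot\epsilon\nabla u_\delta=f$.

Let $F\in\Dc$ solve $\Delta F=f$. The problem is then $T_\epsilon u_\delta=F$. We have
\[
\epsilon=(\epsilon_\delta-1)(\lambda_\delta-s),\qquad\lambda_\delta=\frac{\epsilon_\delta+1}{2(\epsilon_\delta-1)}\to\lambda_0=\frac{\epsilon_c+1}{2(\epsilon_c-1)}\in\Lambda .
\]
Hence $u_\delta=(\epsilon_\delta-1)^{-1}(\lambda_\delta-K)^{-1}F$. Since $|\operatorname{Im}\lambda_\delta|=\delta/|\epsilon_\delta-1|^2$, the dissipated power is
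\begin{equation}\label{power}
\mathcal E_\delta:=\delta\int_\Om|\nabla u_\delta|^2=\int\frac{|\operatorname{Im}\lambda_\delta|}{|\lambda_\delta-\mu|^2}\Big(\frac12-\mu\Big)\,d\la\EE(\mu)F,F\ra .
\end{equation}

\begin{prop}\label{prop:res}
Let $\Om$ be a domain with contacts.
\begin{enumerate}
\item[(a)] If $\lambda_0$ is not an eigenvalue, then
\[
\lim_{\delta\to0}\mathcal E_\delta=\frac{\pi\,\varrho_F(\lambda_0)}{1-\epsilon_c},
\]
where $\varrho_F$ is continuous on $\Lambda\setminus\sigma_{pp}$. For $\lambda_0$ in an open subset of $\Lambda$ of full measure, the limit is positive for some $f$.
\item[(b)] If $\lambda_0$ is an eigenvalue, then
\[
\lim_{\delta\to0}\delta\,\mathcal E_\delta=(1-\epsilon_c)\,\|\EE(\{\lambda_0\})F\|^2,
\]
and the limit is positive for some $f$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $F$ is smooth, so $V\cdot\nabla F\in C_c^\infty$ and $F\in D(A)$. Thus $\varrho_F$ exists and is continuous by Theorem \ref{thm:Mourre}(b). The right-hand side of \eqref{power} is a Poisson integral, and $\frac12-\lambda_0=1/(1-\epsilon_c)$. This gives the limit in (a).

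For (b), the kernel $\delta|\operatorname{Im}\lambda_\delta|/|\lambda_\delta-\mu|^2$ is bounded uniformly in $\mu$ and small $\delta$. It equals $(1-\epsilon_c)^2$ at $\mu=\lambda_0$ and tends to zero elsewhere. The limit follows by dominated convergence.

If $v$ is orthogonal to $F$ for every $f$, then $v=0$ outside $\overline\Om$, and so $Kv=-v/2$. Consequently, for a Borel set $S\subset\Lambda$, the vanishing of $\EE(S)F$ for every $f$ forces $\EE(S)=0$. Taking $S=\{\lambda_0\}$ gives the positivity in (b). For (a), take $S$ to be the set of common zeros of all the densities $\varrho_F$. It is relatively closed in $\Lambda\setminus\sigma_{pp}$, and $\EE(S)=0$. By Theorem \ref{thm:main}(c) it has measure zero.
\end{proof}

Thus $\|\nabla u_\delta\|_{L^2(\Om)}$ is $O(\delta^{-1/2})$ off the eigenvalues, and this order is attained at almost every permittivity. At an eigenvalue the order $\delta^{-1}$ is attained. The next section shows that the second case occurs.

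\section{Analysis of the NP operator on touching balls}

Let $\Om$ be the union of two touching balls of equal radius. By scaling, we take the radius to be $1/2$ and the centers to be $\pm e_d/2$. In this section
\[
n=d-1,\qquad c=d-2,\qquad k=|\xi|,\qquad t=e^{-2k}.
\]

\subsection{The NP operator in terms of the Fourier transform}

The inversion maps the balls onto the half-spaces $\{\pm y_d>1\}$. Let $s_0$ be the coefficient of Subsection \ref{sub:flat} with $q=2$, and let $w$ be the Kelvin transform of $u$. Integrating \eqref{Kelvin2} over the two half-spaces gives
\begin{equation}\label{ballform}
\la Ku,u\ra=\la T_{s_0}w,w\ra+c\sum_\pm\int_{\RR^n}\frac{|w(y',\pm1)|^2}{1+|y'|^2}\,dy'.
\end{equation}
The last term has no counterpart in the plane, where $c=0$.

The space $\Hc$ is the sum of its even and odd parts $\Hc_\pm$ with respect to $x_d$, and both parts reduce $K$. We describe $u\in\Hc_\pm$ by the Fourier transform $\psi(\xi)$ of $w(\cdot,1)$. By Subsection \ref{sub:flat}, the map $u\mapsto\psi$ is unitary from $\Hc_\pm$ onto $L^2(\RR^n;4k(1\pm t)^{-1}d\xi)$. This space embeds in $H^{-1}(\RR^n)$, because $\|k^{-1/2}g\|_{L^2}\le C\|g\|_{H^1}$ for $n\ge2$. By \eqref{flateig}, \eqref{ballform} and the Plancherel theorem,
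\begin{equation}\label{form}
\tfrac12\la(K-\lambda)u,u\ra=c\,\big((1-\Delta)^{-1}\psi,\psi\big)_{L^2}-\int m_\pm|\psi|^2\,d\xi,\qquad m_\pm(k)=k\,\frac{2\lambda\pm t}{1\pm t}.
\end{equation}
So an eigenfunction in $\Hc_\pm$ corresponds to a pair $\psi$ and $g\in H^1(\RR^n)$ with
\begin{equation}\label{system}
(1-\Delta)g=\psi,\qquad c\,g=m_\pm\psi .
\end{equation}

\begin{lemma}\label{lem:none}
The operator $K$ has no eigenvalue in $(-1/2,1/2)$ on $\Hc_-$, and no eigenvalue in $(-1/2,0]$ on $\Hc_+$.
\end{lemma}

\begin{proof}
Let $(g,\psi)$ solve \eqref{system}, and write $m=m_\pm$. Away from the origin, $g$ is locally in $H^2$. Let $g_Y(k)$ be the coefficient of a spherical harmonic $Y$ in $g$, and put $v=k^{(n-1)/2}g_Y$. Then $v$ is $C^1$ on $(0,\infty)$, and
\begin{equation}\label{ODE}
v''+Pv=0,\qquad P=\frac cm-1-\frac{C_Y}{k^2},
\end{equation}
for a constant $C_Y$. There are three cases.

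In the odd case with $\lambda\le0$ we have $m<0$. Hence $c\|g\|_{H^1}^2=\int m|\psi|^2\le0$, and $g=0$.

Next consider the odd case with $\lambda>0$ and the even case with $\lambda<0$. Here $m$ has a simple zero at $k_0=\frac12\log(1/(2|\lambda|))$. It is negative on $O=\{k<k_0\}$ in the odd case, and on $O=\{k>k_0\}$ in the even case. Since $g/m=\psi/c$ is square integrable near $k_0$, each $v$ vanishes at $k_0$. Thus $g$ has zero trace on the sphere $\{k=k_0\}$. Testing the first equation of \eqref{system} with $\chi_Og$ gives
\[
c\|g\|_{H^1(O)}^2=\int_Om|\psi|^2\le0 .
\]
So $g=0$ on $O$, and $v(k_0)=v'(k_0)=0$. Near $k_0$, \eqref{ODE} gives $|v''|\le C|v|/|k-k_0|$. On $\{|k-k_0|\le\rho\}$ this implies $\sup|v'|\le C\rho\sup|v'|$. Hence $v$ vanishes near $k_0$, and then on $(0,\infty)$ by uniqueness for \eqref{ODE}.

Finally, in the even case with $\lambda=0$ we have $c/m=c(1+e^{2k})/k$. So $P$ is positive and increasing for large $k$, and $|v'|^2+P|v|^2$ is nondecreasing there. This function is also integrable at infinity, because $v,v',v''\in L^2(1,\infty)$ and $P|v|^2=|v''||v|$. It must therefore vanish for large $k$, and $v=0$.
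\end{proof}

\subsection{Embedded eigenvalues on touching balls}

For a self-adjoint operator $H$, let $\mathcal N(H)$ be the dimension of its negative spectral subspace. We use two classical facts about Schr\"odinger operators on $\RR^n$.

First, the negative eigenvalues of $-\Delta-Z/k$ are $-Z^2/(2j+c)^2$, $j\ge0$. The $j$-th has the multiplicity of the spherical harmonics of degree $j$ on $S^n$; for $n=3$ this is Fock's description \cite{Fo}. Consequently $\mathcal N_0(Z):=\mathcal N(1-\Delta-Z/k)$ satisfies
\begin{equation}\label{hydrogen}
\mathcal N_0(Z)\le1\ \text{ for }Z\le d,\qquad\mathcal N_0(Z)\sim\frac2{n!}\Big(\frac Z2\Big)^n\ \text{ as }Z\to\infty .
\end{equation}
Second, the Lieb--Thirring inequality with exponent $1/2$ \cite{LT} implies, for $U\ge0$,
\begin{equation}\label{LT}
\mathcal N(1-\Delta-U)\le C\int U^{(n+1)/2}\,d\xi .
\end{equation}

\begin{theorem}\label{thm:balls}
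Let $\Om\subset\RR^d$, $d\ge3$, be the union of two touching balls of equal radius. The eigenvalues of $\Ks$ in $(-1/2,1/2)$ form an infinite sequence in $(0,\frac{d-2}{2d}]$ that tends to $0$. Their eigenfunctions are even across the common tangent plane. The number $N(\lambda)$ of eigenvalues in $(\lambda,1/2)$, counted with multiplicity, satisfies
\[
N(\lambda)\sim\frac2{(d-1)!}\Big(\frac{d-2}{4\lambda}\Big)^{d-1}\qquad\text{as }\lambda\to0^+ .
\]
All these eigenvalues are embedded in the absolutely continuous spectrum.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:none}, only the positive spectrum on $\Hc_+$ remains to be studied. For $0<\lambda<1/2$, let $N_+(\lambda)$ be the dimension of the spectral subspace of $K|_{\Hc_+}$ for $(\lambda,1/2]$.

Now $m_+$ is comparable to $k$, so $X=(c/m_+)^{1/2}(1-\Delta)^{-1/2}$ is compact on $L^2(\RR^n)$. By \eqref{form}, $N_+(\lambda)$ is the number of eigenvalues of $XX^*$ greater than $1$. The same number is obtained from $X^*X$, so
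\[
N_+(\lambda)=\mathcal N(1-\Delta-c/m_+)<\infty .
\]
In particular, the positive spectrum on $\Hc_+$ consists of eigenvalues. Since $(1+t)/(2\lambda+t)\le1/(2\lambda)$,
\begin{equation}\label{upper}
N_+(\lambda)\le\mathcal N_0\big(c/(2\lambda)\big).
\end{equation}

An even function in $C_c^\infty(\RR^d)$ equal to $1$ on $\Om$ is an eigenfunction of $K$ for $1/2$. Its projection onto $\Hc$ is nonzero, because its trace is nonzero. On the other hand, \eqref{hydrogen} and \eqref{upper} give $N_+(\lambda)\le1$ for $\lambda\ge\frac{d-2}{2d}$. Thus $1/2$ is a simple eigenvalue on $\Hc_+$, all the others are at most $\frac{d-2}{2d}$, and $N=N_+-1$.

It remains to bound $N_+$ from below. Put
\[
k_1=\log(1/\lambda),\qquad Z=\frac c{2\lambda+\lambda^2},\qquad U=\frac Zk\,\chi_{\{k<k_1\}} .
\]
For $k\ge k_1$ we have $t\le\lambda^2$. Hence $Z/k\le c/m_++U$ everywhere. For fixed $\theta>0$ it follows that
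\[
(1+\theta)(1-\Delta)-Z/k\ \ge\ (1-\Delta-c/m_+)+\big(\theta(1-\Delta)-U\big).
\]
The min--max principle and \eqref{LT} now give
\[
\mathcal N_0\Big(\frac Z{1+\theta}\Big)\le N_+(\lambda)+C_\theta\,\lambda^{-(n+1)/2}\,k_1^{(n-1)/2}.
\]
The last term is $o(\lambda^{-n})$, since $n\ge2$. We let $\lambda\to0$ and then $\theta\to0$. Together with \eqref{hydrogen} and \eqref{upper}, this proves the asymptotic formula. The final assertion follows from Theorem \ref{thm:main}(c).
\end{proof}

The NP eigenvalues of one ball are $\frac{d-2}{2(2j+d-2)}$, with the multiplicities of the spherical harmonics. So $N(\lambda)$ has the leading term of one ball, although two are present. For $d=3$ the embedded eigenvalues correspond to permittivities in $[-2,-1)$, the range of the anomalous modes described in \cite{PFLZ,Sch}. By Proposition \ref{prop:res}(b), a suitable source makes the dissipated power grow like $1/\delta$ at each of them.

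\end{document}
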